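\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Def{\operatorname{Def}}
\def\Hilb{\operatorname{Hilb}}
\def\Sym{\operatorname{Sym}}
\def\sgn{\operatorname{sgn}}
\def\slp{\operatorname{sl}}

\begin{document}

\title[$k$-gonal curves in nonprimitive classes]{On $k$-gonal curves in nonprimitive linear systems on very general $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be a very general primitively polarized $K3$ surface of genus $p\ge3$. We ask when $|nH|$ contains an integral curve of geometric genus $g$ whose normalization has a $g^1_k$. Ciliberto and Knutsen answered this for $n=1$. For every $n\ge2$ we give a necessary and sufficient condition when $k\ge p/2+1$, and also when $k\ge p/6+1$ apart from at most three values of $k$. For all $p,n,g$ we determine the least possible $k$ to within one. We also construct nodal curves, and families of the expected dimension.
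\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(S,H)$ be a very general primitively polarized complex $K3$ surface of genus $p$, so that $\Pic(S)=\ZZ[H]$ and $H^2=2p-2$. We say that $(g,k)$ \emph{occurs} in $|nH|$ if there is an integral curve in $|nH|$ of geometric genus $g$ whose normalization has a $g^1_k$. Put $\delta=n^2(p-1)+1-g$. The nodal curves with this property form the \emph{$k$-gonal locus} $V^k_{|nH|,\delta}(S)$ of the Severi variety of irreducible $\delta$-nodal curves. Its expected dimension is $\min\{2(k-1),g\}$.

Ciliberto and Knutsen \cite[Thms.~0.1 and 3.1]{CK} settled the case $n=1$. Their criterion can be written as follows: $(g,k)$ occurs in $|H|$ if and only if
\[
g+k-1\le \mu=\mu(p,k):=\min_{r\in\ZZ_{>0}}\Big\{r(k-1)+\frac pr\Big\},
\]
and then $V^k_{|H|,\delta}(S)$ has a component of the expected dimension. This has been developed further by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM}, and extended to pencils with prescribed ramification by Knutsen and Torelli \cite{KT}. The case $n>1$ is left as a problem in \cite{CK}. The description of the Mori cone of $\Hilb^k(S)$ by Bayer and Macr\`i \cite{BM2} gives a necessary condition for it. It does not produce integral curves of given class and genus on $S$, and we will see that the condition is not sufficient.

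Our main result treats all $n\ge2$. It involves the function
\[
c(t):=\max_{r\in\ZZ_{\ge0}}\Big\{\Big(r+\frac12\Big)t-r(r+1)(k-1)\Big\},\qquad t\ge0,
\]
which interpolates $t^2/(4k-4)$ linearly between the multiples of $2k-2$.

\begin{thm}\label{main}
Let $(S,H)$ be very general of genus $p\ge3$. Let $n\ge2$, $k\ge2$ and $0\le g\le n^2(p-1)+1$.
\begin{itemize}
\item[(i)] Let $k\ge p/2+1$. If $k\ge2(n-1)(p-1)$, then $(g,k)$ occurs in $|nH|$. Otherwise it occurs if and only if
\begin{equation}\label{cast}
\delta\ge\alpha\Big((2n-\alpha-1)(p-1)-k\Big),\quad\text{where }\ \alpha:=\Big\lfloor n-\frac{k}{2p-2}\Big\rfloor,
\end{equation}
with strict inequality when $k=2p-1$. If $k\le p-1$, the bound is attained by nodal curves: the least $\delta$ with $V^k_{|nH|,\delta}(S)\ne\emptyset$ is $(n-1)(n(p-1)-k)$.
\item[(ii)] Let $k<p/2+1$. If $(g,k)$ occurs in $|nH|$, then $g+k-1\le n\mu$. Conversely, it occurs if $g+k-1\le n(\lfloor\mu\rfloor-1)$. Unless $p-1\le c(\lfloor\mu\rfloor)\le p$, it occurs whenever $g+k-1\le n\lfloor\mu\rfloor$.
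\item[(iii)] Let $k\le p-1$, $g>2(k-1)$ and $c\big(\frac{g+k-1}{n}\big)\le p-2$. Then $(g,k)$ is realized by an immersed curve with a simply branched cover of $\PP^1$ of degree $k$. At this point the space of pairs (curve, pencil) is smooth of the expected dimension $2(k-1)$. Moreover $V^{k+1}_{|nH|,\delta}(S)\ne\emptyset$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Keep the hypotheses of Theorem \ref{main}.
\begin{itemize}
\item[(a)] Given $g$, let $k_0$ be the least $k\ge2$ not excluded by (i) and (ii). The least $k\ge2$ such that $(g,k)$ occurs in $|nH|$ is $k_0$ or $k_0+1$.
\item[(b)] Let $p/6+1\le k<p/2+1$ and $|p-4k+3|>4$. Then $(g,k)$ occurs in $|nH|$ if and only if $g+k-1\le n(2k-2+\lfloor p/2\rfloor)$.
\end{itemize}
\end{cor}

Further exact criteria are given in \S\ref{sec:mori}. We do not obtain one for every $(p,k)$, and the value $k_0+1$ does occur in (a). Unlike for $n=1$, the answers for integral and for nodal curves differ (Remark \ref{rem:notnodal}), and our results on nodal curves are partial.

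The necessary conditions are proved in \S\ref{sec:nec}, using a variant of the Positivity Lemma of \cite{BM1}. The bound $g+k-1\le n\mu$ can also be deduced from \cite{BM2}, whereas \eqref{cast} is stronger than the Mori cone condition for $k>2p-2$. In \S\ref{sec:large} we construct the curves of large genus. For $k\le p$ we deform multiple covers of the curves of \cite{CK} inside projective spaces of maps between Lazarsfeld--Mukai bundles \cite{La}. Related projective spaces appear, in rank two, in \cite{KLM}.

The remaining genera are obtained by degeneration in \S\S\ref{sec:chains} and \ref{sec:limits}. The chains of rational curves used there come from \cite{CK}, and the idea of cutting a chain at one of sixteen special points comes from Chen \cite{Ch}. The new point is a way of joining $n$ such configurations along whole fibres of their pencils. The resulting numerical condition has the same shape as the criterion of \cite{OSY} for uniruled divisors in primitive classes.

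\medskip
Throughout, $p\ge3$, $n\ge2$, and
\[
h=p-1,\qquad\kappa=k-1,\qquad y=g+k-1 .
\]
We write $q$ for the projection from a product onto $S$.

\section{Curves with pencils on $K3$ surfaces and their deformations}\label{sec:prel}

\subsection{Known results}
By \cite{Ch}, for $(S,H)$ general, $|nH|$ contains irreducible nodal curves of every genus $0\le g\le n^2h+1$. So $(g,k)$ occurs if $g\le2\kappa$, by Brill--Noether theory. We use \cite[Thm.~0.1]{CK} in the following form (see also Remark \ref{rem:branch}).

\begin{thm}[Ciliberto--Knutsen]\label{CK}
Let $(S,H)$ be general and let $y_1$ be an integer with $2\kappa<y_1\le\mu$. There is a nodal curve $C_1\in|H|$ whose normalization $\nu:\Gamma_1\to C_1$ has genus $y_1-\kappa$ and carries a complete, base point free, simply branched pencil $|A|$ of degree $k$ that separates the two branches of each node.
\end{thm}

Here $A$ is general in a component of $W^1_k(\Gamma_1)$, and so is complete by \cite[IV, Lemma 3.5]{ACGH}.

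\subsection{Deformations}
The next lemma is an instance of semiregularity \cite{Bl}.

\begin{lemma}\label{unobs}
Let $\mathcal S\to B$ be a flat proper family over a smooth germ, with a line bundle $\mathcal H$. Assume that the central fibre $(S_0,H_0)$ is a normal crossing surface with trivial dualizing sheaf and $h^1(\O_{S_0})=h^1(nH_0)=0$. Let $C_0$ be a connected nodal curve of arithmetic genus $g$. Let $f:C_0\to S_0$ be, locally on $C_0$, an isomorphism onto a Cartier divisor, with $D:=f_*C_0\in|nH_0|$. Then the deformation space of $f$ is smooth over $B$ of relative dimension $g$.
\end{lemma}

\begin{proof}
To deform $f$ is to deform the local equations of its branches. The tangent and obstruction spaces are therefore $H^0$ and $H^1$ of $N_f\cong\omega_{C_0}$. Multiplying the equations of the branches through each point turns a deformation of $f$ into one of $D$. On normal sheaves this induces the trace $f_*\omega_{C_0}\to\omega_D$. The induced map on $H^1$ is dual to the surjection $H^0(\O_D)\to H^0(\O_{C_0})$, so it is injective. Finally $D$ is unobstructed: its deformations are cut out by sections of $\mathcal H^{\otimes n}$ since $h^1(\O_{S_0})=0$, and these lift since $h^1(nH_0)=0$.
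\end{proof}

Let $\Gamma$ be a smooth connected curve of genus $g>2\kappa$. Let $\nu:\Gamma\to S$ be an immersion, birational onto a member of $|nH|$, and let $\pi:\Gamma\to\PP^1$ be simply branched of degree $k$. We call $(\nu,\pi)$ a \emph{regular pair} if it embeds $\Gamma$ in $S\times\PP^1$ with a normal bundle $N$ such that $h^1(N)=1$.

\begin{lemma}\label{regular}
At a regular pair, the space of pairs (curve, pencil) is smooth of dimension $2\kappa$. The pair deforms along every small deformation of $(S,H)$. Moreover $V^{k+1}_{|nH|,\delta}(S)\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $A=\pi^*\O(1)$. The space $\mathcal G^1_d$ of pencils of degree $d\le g+1$ over $\Def(\Gamma)$ is smooth of dimension $2g+2d-5$. At the pencil with moving part $\pi$ and base divisor $D$, the differential of $\mathcal G^1_d\to\Def(\Gamma)$ has cokernel $H^1(A^2(D))$; see \cite[XXI, \S\S5--6]{ACG}.

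By the sequence $0\to A^2\to N\to N_\nu\cong\omega_\Gamma\to0$, the map $H^0(N_\nu)\to H^1(A^2)$ is onto. So the deformation space of $\nu$ is transversal to $\mathcal G^1_k$ over $\Def(\Gamma)$. With Lemma \ref{unobs}, this gives the first two assertions.

That space is also transversal to $\mathcal G^1_{k+1}$ at the pencil with one base point $x\in\Gamma$. Hence every vector in
\[
T_x:=\ker\big(H^0(N_\nu)\to H^1(A^2(x))\big)
\]
is tangent to an arc of maps whose sources have a $g^1_{k+1}$. The annihilator of $T_x$ is $H^0(\omega_\Gamma A^{-2}(-x))$, so a given hyperplane contains $T_x$ for only finitely many $x$. It now suffices to show that arcs whose tangent vector $\sigma$ avoids finitely many hyperplanes yield nodal curves. This is a classical first order argument (cf.~\cite{DS}).

Write the branches through a point as graphs $u=f_i(t)+s\sigma_i(t)+O(s^2)$, where $s$ is the parameter of the arc. Suppose two of them are tangent at points $t_s\to0$. Then $(f_1-f_2)'(t_s)=O(s)$, so $(f_1-f_2)(t_s)=o(s)$ and $\sigma_1(0)=\sigma_2(0)$. If three of them remain concurrent, then $(\sigma_1(0)-\sigma_2(0),\sigma_1(0)-\sigma_3(0))$ lies on the line $\lim_{t\to0}[f_1-f_2:f_1-f_3]$.

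In both cases we get a linear relation among the values of $\sigma$ at two or three points of a fibre of $\nu$. If it held on all of $H^0(\omega_\Gamma)$, some of these points would form a fibre of a map $\Gamma\to\PP^1$ of degree $2$ or $3$. Since $g>2\kappa$ and $\pi$ has no nontrivial factorization, that map would be $\pi$ by the Castelnuovo--Severi inequality. This is impossible, as $(\nu,\pi)$ is injective.
\end{proof}

\section{Necessary conditions for existence of pencils}\label{sec:nec}

Assume $\Pic(S)=\ZZ[H]$ and let $C\in|nH|$ realize $(g,k)$. Map its normalization to $S\times\PP^1$ using the moving part of the pencil. For each base point add a line $\{x\}\times\PP^1$, with $x\in C$ general. We get a reduced connected curve $\Gamma$ with $\chi(\O_\Gamma)\le1-g$, and the projection $\pi$ to $\PP^1$ is flat of degree $k$ on it. Denote its fibres by $Z_t\subset S$.

We recall the stability conditions of \cite[\S\S6--7]{Br}. Fix a rational number $b>0$. For an object $G$ with Mukai vector $v(G)$, write $v(G)e^{bH}=(\varrho,dH,s)$. Let $\mathcal A_b$ be the tilt of $\operatorname{Coh}(S)$ at the slope of $-bH$. One has $d\ge0$ on $\mathcal A_b$. Put
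\[
\slp(G)=(s-\tau\varrho)/d,\qquad \slp(G)=+\infty\ \text{ if } d=0,
\]
where $\tau=\omega^2/2$ for a rational ample class $\omega$. This defines a stability condition on $\mathcal A_b$, provided that $s<\tau\varrho$ for all spherical bundles with $d=0$. For such a bundle $s=1/\varrho$. Stable objects satisfy $v^2=2hd^2-2\varrho s\ge-2$.

The following is a variant of \cite[Lemma 3.3]{BM1} in which only one fibre has to be semistable (compare \cite[\S4]{Li}).

\begin{lemma}\label{pos}
If $I_{Z_t}$ is semistable for some $t$, then $y/n\le hb+(\kappa+\tau)/b$.
\end{lemma}

\begin{proof}
Twists are taken from $\PP^1$. Let $F=q_*\O_\Gamma(-1)=Rq_*I_\Gamma(-1)[1]$. This is a torsion sheaf with $c_1(F)=nH$ and $\chi(F)\le-y$. Let $F\to Q$ be its last Harder--Narasimhan quotient in $\mathcal A_b$, and put $\mathcal K=R\pi_*R\mathcal Hom(I_\Gamma,q^*Q)$. Duality for $q$ gives
\[
\mathbb H^0(\PP^1,\mathcal K(-1))=\Hom(F,Q)\ne0 .
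\]
The derived fibres $R\Hom(I_{Z_t},Q)$ of $\mathcal K$ have no negative cohomology, since $I_{Z_t}$ and $Q$ lie in $\mathcal A_b$. So $\mathcal K$ has no negative cohomology sheaves, and $\mathcal H^0(\mathcal K)$ is torsion free and nonzero. Hence $\Hom(I_{Z_t},Q)\ne0$ for all $t$. If $I_{Z_t}$ is semistable, we get
\[
hb-\frac{\kappa+\tau}{b}=\slp(I_{Z_t})\le\slp(Q)\le\slp(F)\le 2hb-\frac yn.\qedhere
\]
\end{proof}

\begin{prop}\label{linear}
For every integer $r\ge1$ one has $y\le n(r\kappa+p/r)$. If $r\nmid p$, then $y\le n(r\kappa+h/r)$.
\end{prop}

\begin{proof}
Take $b=1/r$. A spherical bundle with $d=0$ has Mukai vector $(mr,-mH,s_0)$ with $mrs_0=m^2h+1$, so $m=1$ and $r\mid p$. We may thus let $\tau$ tend to $1/r^2$, and to $0$ if $r\nmid p$. The sheaf $I_{Z_t}$ has the least positive value of $d$. A subobject with $d=0$ would be a zero-dimensional sheaf, so there is none. Thus $I_{Z_t}$ is stable and Lemma \ref{pos} applies.
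\end{proof}

For $k\le2h(n-1)$ put $j=n-\alpha-1$, so that $2hj<k\le2h(j+1)$ and $n\ge j+2$. Then \eqref{cast} is equivalent to
\begin{equation}\label{cast2}
\theta:=n(h+k)-y\ \ge\ j\big(k-(j+1)h\big).
\end{equation}
Let $G(k)$ be the largest $g$ satisfying this, with strict inequality if $k=2h+1$. Then $G(2h(n-1))=n^2h+1$. The difference $G(k)-G(k-1)$ is $\alpha$, except that it is $\alpha-1$ for $k=2h+1$ and $\alpha+1$ for $k=2h+2$.

\begin{prop}\label{castprop}
If $k\le2h(n-1)$, then $g\le G(k)$.
\end{prop}

\begin{proof}
Since $G$ is nondecreasing, we may assume that the pencil is base point free, so that $\Gamma$ is integral. For $k\le2h$ use Proposition \ref{linear} with $r=1$. Let $k>2h$. Take $b=2$ and $\tau=1+e$, where
\[
e>e_0:=\max\Big\{0,\ \tfrac13\min\{k-3h,\,6h-k\}\Big\}.
\]
Note that $e_0\le h/2$ and $\slp(I_{Z_t})=(4h-k-e)/2$.

Suppose that $Z_t$ is reduced and $I_{Z_t}$ is not semistable. Since it has $d=2$, it has exactly two Harder--Narasimhan factors, both stable with $d=1$. They are a sheaf $M$ of rank $\varrho\ge1$ and a quotient $Q$ of rank $1-\varrho$. If $\varrho\ge2$, the inequality $v^2\ge-2$ gives $\slp(M)\le h/2-2e$ and $\slp(Q)\ge e-h$. Then $3e<k-3h$ and $3e<6h-k$, a contradiction. So $\varrho=1$ and $M=I_W(-H)\subset I_{Z_t}$, and $\slp(M)>\slp(I_{Z_t})$ forces $W$ to have length less than $k/2-h$. Hence
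\begin{equation}\label{star}
\text{a curve of $|H|$ contains more than $k/2+h$ points of $Z_t$.}
\end{equation}

\emph{Case 1: \eqref{star} fails for general $t$.} Lemma \ref{pos} with $e\to e_0$ gives $\theta\ge\frac{j+2}2(k-2h-e_0)$. This exceeds $k-2h$ if $j=1$, and is at least $2k-5h$ if $j=2$. If $j\ge3$, then $e_0=0$, and it exceeds the right side of \eqref{cast2} by at least $hj$. So \eqref{cast2} is strict.

Otherwise \eqref{star} holds for general $t$. The curve in it is unique, as two of them would share more than $2h$ points. These curves define a morphism $\PP^1\to|H|$, of degree $a$ say, and an integral surface $D\subset S\times\PP^1$ of class $H+aF$, where $F$ now denotes a fibre of $\pi$. Since $\Gamma$ is integral, it lies on $D$. Since $n\ge2$, we have $a\ge1$.

\emph{Case 2: $a\ge2$.} A member of $|H|$ has at most $p<k$ singular points, so $\Gamma\not\subset\operatorname{Sing}D$. Let $\Gamma'$ be its strict transform on the minimal resolution $D'$ of the normalization of $D$. The canonical class of $D'$ is $H+(a-2)F$ minus an effective divisor lying over $\operatorname{Sing}D$. So $K_{D'}\cdot\Gamma'\le2hn+(a-2)k$. On $D'$ we have $H^2=2ha$, $H\cdot F=2h$ and $F^2=0$, and the Hodge index theorem gives $\Gamma'^2\le2nk-ak^2/(2h)$. By adjunction,
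\[
\theta\ge\frac{ak(k-2h)}{4h}>j(k-2h),
\]
and again \eqref{cast2} is strict.

\emph{Case 3: $a=1$.} The $g^1_k$ is cut out by a pencil in $|H|$. Resolve its base points. Let $\nu_i\ge1$ and $m_i$ be the multiplicities of the pencil and of $C$ at the successive centres. Then $\sum\nu_i^2=2h$ and $\sum\nu_im_i=2hn-k$, so
\[
\delta\ge\sum\binom{m_i}2\ge\sum\Big(\alpha\nu_im_i-\binom{\alpha\nu_i+1}2\Big)\ge\alpha(2hn-k)-h\alpha(\alpha+1).
\]
This is \eqref{cast}. Equality forces $\nu_i=1$ and $m_i\in\{\alpha,\alpha+1\}$ for all $i$.

If equality holds and $k=2h+1$, exactly one $m_i$ equals $\alpha$. The strict transform of $C$ then cuts on a general fibre $F$ a divisor of $|K_F+x|$, where $x$ is the point in which $F$ meets the corresponding total exceptional divisor. But $x$ is a base point of this system. So the strict transform lies in the exceptional locus, which is absurd.
\end{proof}

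\begin{remark}\label{rem:notnodal}
If $2p\le k<2h(n-2)$ and $g=G(k)$, the proof shows that $C$ has a point of multiplicity at least $3$. So $V^k_{|nH|,\delta}(S)=\emptyset$, although $(g,k)$ occurs by Theorem \ref{main}.
\end{remark}

\section{Curves of large genus}\label{sec:large}

In this section $(S,H)$ is very general.

\subsection{Deformations of multiple covers}

\begin{prop}\label{cover}
Let $k\le p$, and let $y_1\le\mu$ be a positive integer with $c(y_1)>p$. Then $(g,k)$ occurs in $|nH|$ whenever $ny_1-3n+3\le y\le ny_1$.
\end{prop}

\begin{proof}
We have $y_1>2\kappa$ and $y_1\ge4$, and the maximum defining $c(y_1)$ is attained at some $r\ge1$. Take $C_1,\Gamma_1,A$ as in Theorem \ref{CK} and put $V=H^0(A)$. Then $\Gamma_1$ embeds in $S\times\PP^1$.

\emph{Step 1: a projective space containing the pencil.} For $j\ge1$ let
\[
K_j=Rq_*I_{\Gamma_1}(j-1)=\big[\Sym^{j-1}V\otimes\O_S\to\nu_*A^{j-1}\big].
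\]
Its Mukai vector is $(j,-H,y_1-j\kappa)$. For $j\ge2$ the arrow is onto, so $K_j$ is a vector bundle with no sections, contained in a trivial bundle. It is slope stable, because a saturated subsheaf with $c_1\ge0$ would be trivial. The derived dual of $K_1$ is the ideal sheaf of the nodes twisted by $H$. So the duals $K_j^\vee$ are stable sheaves of decreasing slopes, and $\Ext^i(K_r,K_{r+1})=0$ for $i\ne0,1$. By Riemann--Roch,
\[
\chi:=\chi(K_r,K_{r+1})=2c(y_1)-2h\ge3 .
\]
Each nonzero element of $V$ gives a map $K_r\to K_{r+1}$ whose cone is the ideal sheaf of the corresponding divisor. These maps form a line $\ell$ in $P=\PP\Hom(K_r,K_{r+1})$. On an open set $P^\circ\supset\ell$ the cone remains an ideal sheaf $I_Z$. We get $\mathcal Z\subset S\times P^\circ$, finite and flat of degree $k$ over $P^\circ$, with $\mathcal Z|_\ell=\Gamma_1$.

Put $e=\dim\Ext^1(K_r,K_{r+1})=\dim\Ext^1(K_{r+1},K_r)$. As $K_r$ is simple, the tangent space of $P$, of dimension $\chi+e-1$, injects into $\Hom(K_r,I_Z)$. The kernel of $\Hom(K_r,I_Z)\to\Ext^1(I_Z,I_Z)$ is $\Hom(K_{r+1},I_Z)/\CC$. As $K_{r+1}$ is simple, this has dimension at most $e$. So the image of $P^\circ\to\Hilb^k(S)$ has dimension at least $\chi-1\ge2$. Since $h^0(A)=2$, not all the schemes $Z$ lie on $C_1$.

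Choose a plane $\Pi\supset\ell$ containing a point of $P^\circ$ whose $Z$ is not supported on $C_1$. Then $\Pi\setminus P^\circ$ is finite, $\mathcal Z|_\Pi$ is an irreducible surface, and $q:\mathcal Z|_\Pi\to S$ is generically finite.

\emph{Step 2: a tangent line to the branch curve.} The discriminant $B\subset\Pi$ is reduced of degree $2y_1$, since it is transversal to $\ell$. We claim that it is not a union of lines.

If a line lies in $B$, the ramification curve over it is contracted by $q$. Otherwise its image would be a multiple component of a limit of the curves $q(\mathcal Z|_{\ell'})\in|H|$, as $\ell'$ tends to that line. Suppose $B$ consists of lines, and move a general line $\ell'$ to first order. This gives a section of the normal bundle of the immersion $\mathcal Z|_{\ell'}\to S$ that vanishes at all $2y_1$ ramification points. That bundle has degree $2(y_1-\kappa)-2$, so the section is zero. This contradicts the dominance of $q$ and proves the claim.

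Let $\ell'$ now be a general tangent line of a nonlinear component of $B$. It lies in $P^\circ$, is simply tangent to $B$ at one point, and is transversal at $2y_1-2\ge6$ others. The map $q$ is \'etale at the general point of each component of $\Gamma'=\mathcal Z|_{\ell'}$. Hence $\Gamma'$ is integral and maps birationally onto a member of $|H|$. Its monodromy group over $\ell'$ is transitive and generated by transpositions, so it is $\mathfrak S_k$.

\emph{Step 3: rational curves of degree $n$.} For $\gamma:\PP^1\to P^\circ$ of degree $n$, the curve $\Gamma_\gamma=\gamma^*\mathcal Z$ has arithmetic genus $ny_1-\kappa$, and $q_*\Gamma_\gamma\in|nH|$.

Let $\gamma_0:\PP^1\to\ell'$ be the cover with monodromy $\iota,\iota,\iota',\iota'$ at four of the transversal points, where $\iota=(12)(34)\cdots$ and $\iota'=(23)(45)\cdots$ in $\mathfrak S_n$. It is unramified over a fifth such point, and a transposition normally generates $\mathfrak S_k$. So $\Gamma_{\gamma_0}$ is integral. Its singularities are $3n-2$ nodes, one over each simple tangency of $\gamma_0$ with $B$. These tangencies are the $2n-2$ ramification points of $\gamma_0$ (first kind) and the $n$ points over the point of contact of $\ell'$ (second kind).

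The node over a tangency $t$ persists along a hypersurface in the space of maps $\PP^1\to\Pi$, whose tangent space is given by $\dot\gamma(t)\in TB$. Consider
\[
0\to H^0(\gamma_0^*T_{\ell'})\to H^0(\gamma_0^*T_\Pi)\to H^0(\gamma_0^*N_{\ell'/\Pi})\to0 .
\]
The conditions of the first kind are independent on the subspace $H^0(\O(2n))$. Those of the second kind are independent conditions on the quotient $H^0(\O(n))$. Choose $j\le3n-3$ nodes, at most $n-1$ of them of the second kind. The locus where they persist is smooth. At its general point the other nodes are smoothed, so $\Gamma_\gamma$ is integral of geometric genus $ny_1-\kappa-j$.

The tangent space of this locus maps onto the sections of $\O(n)$ vanishing at the chosen points of the second kind. A general such section takes $n$ distinct values on a general fibre of $\gamma_0$. As $q$ is generically \'etale along $\Gamma'$, the $n$ sheets of $\Gamma_{\gamma_0}$ over a general point of $q(\Gamma')$ move apart in $S$. So $\Gamma_\gamma\to S$ is birational onto its image.
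\end{proof}

\begin{prop}\label{nodal}
If $p/2+1\le k\le p-1$ and $0\le n(p+\kappa)-y\le2n-2$, then $V^k_{|nH|,\delta}(S)\ne\emptyset$.
\end{prop}

\begin{proof}
Take $y_1=p+\kappa=\mu$, and carry out Step 3 with $\ell\subset P$ in place of $\ell'\subset\Pi$. There are then only nodes of the first kind. The curve $C_1$ is general in $|H|$, hence Brill--Noether general \cite{La}. The Brill--Noether numbers satisfy $\rho(p,2,k+1)+1<\rho(p,1,k)$, so we may assume that $\omega_{C_1}A^{-1}$ is base point free. Here $P=\PP H^0(K_2(H))$, and
\[
0\to V\otimes\O_S\to K_2(H)\to\omega_{C_1}A^{-1}\to0 .
\]
Let $\gamma_s$ be a general arc preserving the chosen nodes. Its tangent vector has a general image $\sigma\in H^0(\omega_{C_1}A^{-1})\otimes H^0(\O(n))$. Rescale the direction normal to $C_1$ by $1/s$. The maps $\Gamma_{\gamma_s}\to S$ then converge to the map, given by $\sigma$ up to sign, from $\Gamma_{\gamma_0}\subset C_1\times\PP^1$ to the total space of $N_{C_1/S}=\omega_{C_1}$.

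The sections $\sigma$ restrict onto all functions on any fibre of $\Gamma_{\gamma_0}\to C_1$, since such a fibre has length $n$ in $\PP^1$. So a general $\sigma$ embeds the finitely many nonreduced fibres and never takes the same value at three points of a fibre. By Bertini's theorem, the differences of its values on two sheets have simple zeros. The limit map is thus a local embedding, birational onto a nodal curve. The same then holds for small $s\neq0$.
\end{proof}

\subsection{Curves with multiple points at the base of a pencil}

\begin{prop}\label{pencil}
If $p<k\le2h(n-1)$ and $G(k)-\alpha\le g\le G(k)$, then $(g,k)$ occurs in $|nH|$.
\end{prop}

\begin{proof}
Blow up the base points $x_1,\dots,x_{2h}$ of a general pencil in $|H|$. Let $E_i$ be the exceptional curves and $F=H-\sum E_i$ a general fibre. It is a nonhyperelliptic canonical curve, on which any $p-1$ of the $x_i$ are linearly independent. Put $b=n-\alpha$ and
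\[
L=bH-\sum_{i\le2hb-k}E_i\quad(k\ne2h+1),\qquad L=2H-2E_3-\sum_{i\ge4}E_i\quad(k=2h+1).
\]
Then $L\cdot F=k$, $L^2>0$, and $L+\alpha F$ has arithmetic genus $G(k)$.

The system $|L|_F|$ is base point free and birational. If $b=1$, it is the projection from at most $p-3$ of the $x_i$, and its fibre through any other $x_i$ is that reduced point. If $b\ge2$ and $k\ne2h+1$, it has degree at least $2p$ on a nonhyperelliptic curve. In the last case it is $|K_F+x_1+x_2-x_3|$, a base point free $g^{p-1}_{2p-1}$. The degree of the associated map is odd and at most $2$.

Every section of $L|_F$ lifts to a section of $bH$ on $S$. In the last case we can make the lift singular at $x_3$ by adding a multiple of the equation of $F$. So $H^0(L)\to H^0(L|_F)$ is onto. The subsystem $|F|+|L-F|$ shows that base points of $L$ can lie only on curves $E_i$ with $L\cdot E_i=0$. These meet $F$, so $L$ is base point free.

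Take a general $D\in|L|$, which is smooth and irreducible, and general fibres $F_1,\dots,F_\alpha$. The curve $D+\sum F_i$ has $k$ nodes on each $F_i$. Consider its first order deformations given by $H^0(L)\cdot\prod_{l\ne i}F_l$. They vanish at the nodes off $F_i$ and separate any two nodes on $F_i$. So for any $j\le\alpha$ we can keep one node on each of $j$ fibres and smooth all the others. The result is integral of geometric genus $G(k)-j$, and $|F|$ cuts a $g^1_k$ on it.
\end{proof}

\section{Chains of rational curves in multiples of the polarization}\label{sec:chains}

In this section and the next we assume
\begin{equation}\label{hyp}
\begin{gathered}
k\le p-1,\qquad g>2\kappa,\qquad n\,c(y/n)\le nh-1,\\
\text{and }\ sy\le2nh\ \text{ if $p=s^2\kappa$ for an integer $s>0$.}
\end{gathered}
\end{equation}

\subsection{The limit surface}
Let $E$ be an elliptic curve with Weierstrass functions $\wp,\sigma$, and let $\eta\in E$ be nontorsion. Embed $E$ in $R_1=\PP^1\times\PP^1$ by the pencils of degree two with sums $0$ and $p\eta$. Embed it in $R_2'=\PP^1\times\PP^1$ by those with sums $\eta$ and $0$. By \emph{fibres} we mean those of the first projections. Thus fibres of $R_1$ cut the divisors $\{z,-z\}$, and fibres of $R_2'$ cut $\{z,\eta-z\}$. Let $x$ be the first coordinate on $R_1$, with $x|_E=\wp$.

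Let $R_2$ be the blow-up of $R_2'$ at a general divisor of $|N_{E/R_1}\otimes N_{E/R_2'}|$. Let $\xi$ be one of its $16$ points, and $\mathfrak e$ the exceptional curve over it. On $S_0=R_1\cup_ER_2$ there is a line bundle $H_0$ of type $(h,1)$ on $R_1$ and of the class of $p$ fibres on $R_2$. This is a variant of the surfaces used in \cite{Ch,CK}.

\begin{lemma}\label{smoothing}
There is a smoothing $(\mathcal S,\mathcal H)$ of $(S_0,H_0)$ over a disc $\mathbb D$, with $\mathcal S$ smooth, whose general fibre is a $K3$ surface with a primitive, globally generated line bundle of genus $p$. Moreover $h^1(mH_0)=0$ for all $m\ge0$.
\end{lemma}

\begin{proof}
The kernel of the restriction of $mH_0$ to $R_2$ is $\O_{R_1}(mh-2,m-2)$. This gives the vanishing, and shows that all sections of $H_0|_{R_2}$ extend. These sections separate each divisor $\{z,-z\}$, so they generate $H_0$ on the fibres of $R_1$ as well as on $R_2$.

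The surface $S_0$ is a $d$-semistable $K3$ surface. By \cite[Thm.~5.10]{Fr}, its deformation space has a smooth component, with smooth total space, in which the locally trivial deformations form a smooth divisor and all other fibres are smooth $K3$ surfaces. As $h^2(\O_{S_0})=1$, the locus where $H_0$ extends is given by one equation. This equation has nonzero differential along the divisor. Indeed, reglue by a translation of $E$, moving one of the $16$ points to keep $d$-semistability. The two restrictions of $H_0$ to $E$ then differ to first order. So the locus contains a disc transversal to the divisor.

Finally, a fibre of $R_1$ and the class $2\mathfrak e$ have the same degree on $E$. They define a class in $H^2(S_0,\ZZ)=H^2(\mathcal S,\ZZ)$ whose product with $H_0$ is $1$. This proves primitivity.
\end{proof}

As in \cite{CK}, a \emph{chain of type $j\ge1$} joins $z$ to $j\eta-z$. It passes through $z,\eta-z,z-\eta,2\eta-z,\dots$ and consists of $j$ fibres of $R_2$ alternating with $j-1$ fibres of $R_1$.

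\subsection{Combinatorial data}
For $m\ge2$ let
\[
J(m)=\{j\in\ZZ\setminus\{0\}:\ -\lfloor m/2\rfloor<j\le\lceil m/2\rceil\},
\]
and let $J(0)=\emptyset$. The set $J(m)$ has $m-1$ elements and \emph{weight} $\sum|j|=\lceil m^2/4\rceil$. To \emph{raise} it is to increase its largest element by one.

An \emph{array} is an $n\times\kappa$ matrix with entries $m_{il}\in\{0,2,3,\dots\}$ of sum $y$, together with sets $J_{il}$, each equal to $J(m_{il})$ or to its raised version. Let $w_i$ be the total weight of row $i$.

\begin{lemma}\label{array}
There is an array such that:
\begin{itemize}
\item[(A1)] in each column, the nonzero entries form a nonempty final segment;
\item[(A2)] $w_i\ne p$ for all $i$;
\item[(A3)] $w_1+\dots+w_i<ih$ for $i<n$, and $w_1+\dots+w_n\le nh$;
\item[(A4)] if $w_i=w_{i+1}=h$, then no entry of row $i+1$ equals $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $r$ by $2rn\kappa\le y<2(r+1)n\kappa$.

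Suppose $r=0$. Fill $\lfloor y/2\rfloor\ge\kappa$ places with $2$, row by row from the bottom. If $y$ is odd, change one entry of the last row to $3$, and raise its set if $w_n=p$. The other rows have weight at most $\kappa<h$, and the total weight is at most $n\kappa+2\le nh$.

Suppose $r\ge1$. Use entries $2r$ and $2r+2$, and at most one entry $2r+1$. Before raising, the total weight is $\lceil n\,c(y/n)\rceil\le nh-1$, and $r^2\kappa<h$. Note that (A3) holds if the $w_i$ are nondecreasing, not all equal to $h$, and have sum at most $nh$.

If $(r+1)^2\kappa\ne p$, enter the numbers in increasing order, row by row. At most one row consists neither entirely of $2r$ nor entirely of $2r+2$. Only this row can have weight $p$, and in that case we raise one of its sets. Two rows of weight $h$ must both consist of entries $2r+2\ge4$.

If $p=s^2\kappa$ with $s=r+1$, put $z=2sn\kappa-y$, so that $sz\ge2n$. Spread the $\lceil z/2\rceil$ entries smaller than $2s$ as evenly as possible among the rows. Raise one set in each row that receives none. If there is such a row, the total weight becomes $np-sz+n\le nh$. Only a row containing $2s-1$ can have weight $h$. Now order the rows by weight.
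\end{proof}

Fix such an array, and define points of $E$ by
\[
u_1=\xi,\qquad u_{i+1}=u_i+(w_i-h)\eta,\qquad v_i=\eta-u_{i+1}.
\]
Then $u_i+v_i=(p-w_i)\eta\ne0$ by (A2), and $u_2,\dots,u_n\ne\xi$ by (A3). Fix also general points $a_1,\dots,a_\kappa\in E$.

\subsection{The section attached to a row}\label{ssec:row}
Fix a row $i$, and let $l$ run over its nonzero entries. For $a_{il}$ near $a_l$ and small $\epsilon_{il}\ne0$, consider the rational function
\[
\phi_i(x)=x+\sum_l\frac{\epsilon_{il}}{x-\wp(a_{il})}.
\]
Fix $l$ as well, and write $a=a_{il}$, $J=J_{il}$, $X_j=\wp(a-j\eta)$ and $d=d_{il}=\sum_{j\in J}\sgn j\in\{1,2\}$. Below, $O(\epsilon)$ denotes a holomorphic function of all variables that vanishes when all the $\epsilon_{il}$ do.

For $j\in J$, consider the equation $\phi_i(\wp(b))=\phi_i(\wp(b-j\eta))$. Substitute $\wp(b)=X_0+\epsilon_{il}\beta$. The equation becomes $X_0+1/\beta=X_j+O(\epsilon)$. By the implicit function theorem it has a solution $b_j$ near $a$, with
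\[
\wp(b_j)=X_0+\epsilon_{il}\big((X_j-X_0)^{-1}+O(\epsilon)\big).
\]
The \emph{marked pair} $\sgn(j)\cdot\{b_j,\,j\eta-b_j\}$ has sum $|j|\eta$.

Let $D_i$ be the divisor formed by $u_i$, $v_i$ and the marked pairs, for all $l$ and all $j\in J_{il}$. It has even degree $2m$ and sum $p\eta$. Since $\O_{R_1}(m-3,-1)$ has no cohomology, $D_i$ is cut out by a unique curve $\Sigma_i\in|\O_{R_1}(m-1,1)|$. The points of $D_i$ have distinct $x$-coordinates. So $\Sigma_i$ contains no fibre: it is a section, transversal to $E$.

We view $\phi_i$ as a map $\Sigma_i\to\PP^1$. It is simply branched, with two branch points near each $\wp(a_{il})$. The points $u_i$, $v_i$ and the marked pairs lie in distinct unramified fibres of $\phi_i$.

\begin{remark}\label{rem:branch}
With $J=\{\pm1,\dots,\pm p\}$ in each of the $\kappa$ places, this computation describes all the pairs used in \cite[\S6]{CK}. For a general pencil they therefore lie in distinct unramified fibres. So the simply ramified covers constructed there also have distinct branch points, as stated in Theorem \ref{CK}.
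\end{remark}

Lift the points $z_e$ of $D_i$ to $\CC$ so that their sum is $p\eta$, for a fixed lift of $\eta$. Over $x=\wp(z)$, with $z$ near $a_l$, the curve $\Sigma_i$ is the graph of
\[
\zeta=\prod_e\frac{\sigma(z-z_e)}{\sigma(z+z_e)} .
\]
Here $\zeta$ is a coordinate on the fibre that does not depend on $i$. Indeed, it is the ratio of the values of the equation of $\Sigma_i$ at the points $z$ and $-z$ of that fibre.

The only factors that vanish in the limit are the $\sigma(z-b_j)$, with exponents $\sgn j$. So for $t$ away from the $X_j$, $j\in J\cup\{0\}$, the fibre $\phi_i^{-1}(t)$ has one point near $a_l\in E$, given by
\begin{equation}\label{asym}
x=X_0+\epsilon_{il}\big((t-X_0)^{-1}+O(\epsilon)\big),\qquad
\zeta=\epsilon_{il}^{\,d}\big(U\,\Phi(t)+O(\epsilon)\big),
\end{equation}
where
\[
\Phi(t)=\prod_{j\in J}\Big(\frac{t-X_j}{t-X_0}\Big)^{\sgn j},\qquad
U=U_0\,\frac{\sigma(a-u_i)\sigma(a-v_i)}{\sigma(a+u_i)\sigma(a+v_i)} .
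\]
The factor $U_0$ is a nonzero meromorphic function of the $a_{il'}$ that does not depend on $\xi$. Let $P^-_{il}$ and $P^+_{il}$ be the points \eqref{asym} in the fibres through $u_i$ and $v_i$. For them, $t=\wp(u_i)+O(\epsilon)$ and $t=\wp(v_i)+O(\epsilon)$ respectively.

\subsection{Joining consecutive rows}

\begin{lemma}\label{junction}
The equations
\begin{equation}\label{junc}
P^+_{il}=P^-_{i+1,l}\qquad(i<n,\ m_{il}\ne0)
\end{equation}
have solutions with $a_{il}-a_l$ and $\epsilon_{il}\ne0$ arbitrarily small, such that:
\begin{itemize}
\item[(i)] the nearby solutions form a manifold $\mathcal M$ of dimension $2\kappa$, on which $(P^-_{n1},\dots,P^-_{n\kappa})$ is a local isomorphism to $R_1^\kappa$;
\item[(ii)] $\Sigma_i$ and $\Sigma_{i+1}$ are transversal at the points \eqref{junc}.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\epsilon_{il}=\lambda^{2/d_{il}}e_{il}$ with $e_{il}\in\CC^*$, and use the coordinates $(x,\zeta/\lambda^2)$. By \eqref{asym}, the points $P^\pm_{il}$ are holomorphic in $\lambda$ and equal $(\wp(a_{il}),e_{il}^dU\Phi(t))$ at $\lambda=0$. So for each row and each sign, they define a local isomorphism on the space of parameters $(a_{il},e_{il})_l$. At $\lambda=0$ we can solve \eqref{junc} from the last row upwards, with $a_{il}=a_l$. The implicit function theorem gives solutions for small $\lambda\ne0$, and proves (i).

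For (ii), \eqref{asym} gives
\[
\frac{d\log\zeta}{dx}=-\epsilon_{il}^{-1}\Big((t-X_0)^2\,\frac{\Phi'(t)}{\Phi(t)}+O(\epsilon)\Big).
\]
The leading term is nonzero at $t=\wp(u_i)$ and $t=\wp(v_i)$, since $\xi$ is general. If $d_{il}\ne d_{i+1,l}$, the two slopes have different orders in $\lambda$, and we are done. Otherwise compare the limits of $\zeta\cdot(-d\log\zeta/dx)^d$ on the two curves. They have the form $U\Psi(t)$, where
\[
\Psi=\Phi\cdot\big((t-X_0)^2\Phi'/\Phi\big)^d .
\]
Call these limits $K^+$ (row $i$, $t=\wp(v_i)$) and $K^-$ (row $i+1$, $t=\wp(u_{i+1})$). As $\xi$ and the $a_l$ are general, it suffices to show that $K^+\ne K^-$ as meromorphic functions of $a=a_l$.

The function $\Psi$ has order $0$ at $t=X_0$, and order $\sgn j-d$ at $t=X_j$ for $j\in J$. If the entry is $2$, then $\Psi$ is constant in $t$. Otherwise $1\in J$, and also $-1\in J$ if $d=1$.

At $a=u_{i+1}$ we have $\wp(u_{i+1})=X_0$ and $\wp(v_i)=X_1$. So $K^-$ has order $1$ there, by (A2). The order of $K^+$ is $1-d$, increased by one if $u_i=u_{i+1}$. Thus $K^+=K^-$ forces $d=1$ and $w_i=h$.

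At $a=-v_i$ we have $\wp(v_i)=X_0$ and $\wp(u_{i+1})=X_{-1}$. So $K^+$ has order $-1$ there, by (A2). The order of $K^-$ is $0$ if $m_{i+1,l}=2$ and $-2$ otherwise, decreased by one if $v_{i+1}=v_i$. Thus $K^+=K^-$ also forces $m_{i+1,l}=2$ and $w_{i+1}=h$. This contradicts (A4).
\end{proof}

\section{Limits of $k$-gonal curves}\label{sec:limits}

\subsection{The limit curve and its admissible cover}
Fix a solution as in Lemma \ref{junction}. Starting from the disjoint union of the $\Sigma_i$, build a nodal curve $C_0$ and a map $f:C_0\to S_0$ as follows.
\begin{itemize}
\item Join the two points of each marked pair by a chain of type $|j|$.
\item For $i<n$, join $v_i\in\Sigma_i$ to $u_{i+1}\in\Sigma_{i+1}$ by a chain of type $1$, and identify $P^+_{il}$ with $P^-_{i+1,l}$ whenever $m_{il}\neq0$.
\item The chain of type $1+nh-\sum w_i$ from $\xi$ ends at $v_n$, and its first fibre contains $\mathfrak e$. Attach $\mathfrak e$ at $u_1$ and the rest of the chain at $v_n$, without gluing these two pieces to each other.
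\end{itemize}
No other chain passes through one of the $16$ points, by (A3) and generality. By Lemma \ref{junction}(ii), $f$ is locally an isomorphism onto a Cartier divisor. Its image, which need not be reduced, contains $n$ sections of $R_1$ and $np$ fibres of $R_2$. So $f_*C_0\in|nH_0|$. If the array has $N$ nonzero entries, there are $y-N$ marked pairs and $N-\kappa$ identifications. Hence $C_0$ has arithmetic genus $y-\kappa=g$.

The stable model $\overline C_0$ is the union of the $\Sigma_i$ for the nonzero rows. The chains joining points of these curves become nodes, and the two trees at the ends are contracted.

We construct an admissible cover of degree $k$, in the sense of \cite{HM}, whose source stabilizes to $\overline C_0$. For the nonzero rows, glue the targets $T_i$ of the maps $\phi_i$ by identifying $\phi_i(v_i)$ with $\phi_{i+1}(u_{i+1})$. At the image of each marked pair attach a rational tail with two branch points. Call the resulting curve $T$. Over $T_i$ put $\Sigma_i$ and one copy of $T_i$ for each zero entry of row $i$. Over $T_i\cap T_{i+1}$ glue $v_i$ to $u_{i+1}$, and glue the other points column by column. Over each tail put a double cover joining the marked pair, and $k-2$ copies of the tail.

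This cover is simply branched. Its deformation space $\mathcal H_{\rm adm}$ has pure dimension $2g+2k-5$. In it, a node of the source is smoothed exactly when the node below it is.

\subsection{Smoothing}

\begin{prop}\label{degen}
If \eqref{hyp} holds, the general $(S,H)$ of genus $p$ carries a regular pair of genus $g$ and degree $k$ in $|nH|$.
\end{prop}

\begin{proof}
By Lemmas \ref{unobs} and \ref{smoothing}, the deformation space $\mathcal U$ of $f$ over $\mathbb D$ is smooth of dimension $g+1$. Let $W$ be a component of the germ $\mathcal U\times_{\Def(\overline C_0)}\mathcal H_{\rm adm}$. Then
\[
\dim W\ge(g+1)+(2g+2k-5)-(3g-3)=2\kappa+1 .
\]
Nodes of $C_0$ on $E$ persist over $0\in\mathbb D$, and they are smoothed over $t\ne0$. Over every node of $T$ lies a node that maps to a node of $\overline C_0$ coming from a chain. So all nodes of $T$ and of $C_0$ persist on the central fibre $W_0$, and all are smoothed on $W\setminus W_0$.

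A point of $W_0$ therefore gives a configuration of sections and chains of the same shape as $f$. As $\mathfrak e$ is rigid, $u_1=\xi$ does not move, and inductively neither do the other $u_i$ and $v_i$. The admissible cover gives pencils near the $\phi_i$. These determine the marked pairs and the sections, and they satisfy \eqref{junc}. So $W_0$ maps to $\mathcal M$ with finite fibres, and $\dim W_0\le2\kappa$. Hence $W$ dominates $\mathbb D$, with fibres $W_t$ of dimension $2\kappa$.

A point of $W_t$, $t\ne0$, gives a smooth connected curve $\Gamma$ of genus $g$, an immersion $\nu:\Gamma\to S_t$ and a simply branched cover $\pi$ of degree $k$. The map $\nu$ is birational onto its image, because $\mathfrak e$ has multiplicity one in $f_*C_0$.

Next, $(\nu,\pi)$ is injective. Otherwise, as $f$ is unramified, we would get two distinct points of $C_0$ with the same image, both in a limit of fibres of $\pi$. Such a limit is contained in the union of a fibre of some $\phi_i$, of the first point $P^-_{i'l}$ of each column with $m_{il}=0$, and of at most one chain or end tree attached to that fibre. The points $P^-_{i'l}$ are close to the corresponding $a_l$, which $\Sigma_i$ stays away from. An attached chain or tree is embedded by $f$. The points of the limit that are not on it are close to points $a_l$ that it stays away from. So $f$ is injective on this union.

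It remains to show that $h^1(N)=1$ at a general point of $W_t$. By Lemma \ref{junction}(i), a fibre of $\phi_n$ close to the one through $u_n$, viewed as a point of $S_0^k$, locally determines the point of $\mathcal M$. By semicontinuity of fibre dimension, the fibres of the covers $\pi$ parametrized by $W_t$ sweep out a locus of dimension $2k-1$ in $S_t^k$. So, at a general point of $W_t$, the sections of the rank $2k$ bundle $\pi_*N$ generate a subsheaf of rank at least $2k-1$.

Since $\det N=\omega_{\Gamma/\PP^1}$, the bundle $\pi_*N$ is self-dual. Therefore $\pi_*N\cong\O(m)\oplus\O^{2k-2}\oplus\O(-m)$ for some $m\ge0$. As $\nu$ is an immersion, $T_{\PP^1}=\O(2)$ is a subbundle of $\pi_*N$. Hence $m=2$ and $h^1(N)=1$.

By Lemma \ref{regular}, regular pairs exist on all small polarized deformations of $S_t$. Their existence is a constructible condition, so they exist on the general $(S,H)$.
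\end{proof}

\section{Conclusion of the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The necessary conditions are Propositions \ref{linear} and \ref{castprop}. The statement on nodal curves in (i) then follows from Proposition \ref{nodal}.

The hypotheses of (iii) imply \eqref{hyp}. Indeed, if $p=s^2\kappa$, then $c(y/n)\le p-2$ gives $(s-\frac12)(2s\kappa-y/n)\ge2$, so $sy\le2nh$. Thus (iii) follows from Proposition \ref{degen} and Lemma \ref{regular}.

For the remaining existence statements we may assume $g>2\kappa$, by \S\ref{sec:prel}. Suppose first that $k\le p-1$. Let $y_0$ be the largest integer with $c(y_0)\le p$. Then $2\kappa+1\le y_0\le2\sqrt{\kappa p}\le\mu$, and $c(y_0-1)\le p-\frac32$. If $p=s^2\kappa$, then $s\ge2$, $y_0=2s\kappa$ and $s(y_0-1)\le2h$. So Proposition \ref{degen} realizes all $y\le n(y_0-1)$. There are three cases.
\begin{itemize}
\item If $p-1\le c(\lfloor\mu\rfloor)\le p$, then $y_0=\lfloor\mu\rfloor$, and we have what is claimed.
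\item If $c(\lfloor\mu\rfloor)<p-1$, then $y_0=\lfloor\mu\rfloor$ and $c(y_0)\le p-\frac32$, and $p/\kappa$ is not the square of an integer. Proposition \ref{degen} realizes all $y\le n\lfloor\mu\rfloor$.
\item If $c(\lfloor\mu\rfloor)>p$, then Proposition \ref{cover}, applied to $y_1=y_0+1,\dots,\lfloor\mu\rfloor$, realizes the remaining $y\le n\lfloor\mu\rfloor$.
\end{itemize}
This proves (ii). For $p/2+1\le k\le p$ we have $\mu=p+\kappa$ and $c(\mu)\ge(3p-\kappa)/2>p$. So the last case also proves (i) for $k\le p-1$.

Let $k=p$. Proposition \ref{cover} realizes $G(p)-3n+3\le g\le G(p)$. If $p\ge4$, the smaller genera occur already for $k=p-1$, since $G(p-1)=G(p)-n+1$. If $p=3$, the genera left are $5\le g\le2n$. Then $n\ge3$, and they satisfy \eqref{hyp} with $k=2$.

For $p<k\le2h(n-1)$ use Proposition \ref{pencil} and induction on $k$, since $G(k-1)\ge G(k)-\alpha-1$. At $k=2h(n-1)$ all genera are reached.
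\end{proof}

\section{The Mori cone and the remaining cases}\label{sec:mori}

The curve $\Gamma$ of \S\ref{sec:nec} gives a map $\PP^1\to\Hilb^k(S)$ of class $nH-y'\mathfrak r_k$, where $y'=p_a(\Gamma)+\kappa\ge y$ and $\mathfrak r_k$ is the class of a fibre of the Hilbert--Chow morphism (cf.~\cite[\S2]{CK}). We first note when the gap in Theorem \ref{main}(ii) closes.

\begin{prop}\label{sharp}
Let $k<p/2+1$ and $c(\lfloor\mu\rfloor)\notin[p-1,p]$. Assume one of the following:
\begin{itemize}
\item[(a)] the minimum defining $\mu$ is attained at a divisor $r$ of $p$ or of $p-1$;
\item[(b)] $\lfloor\mu\rfloor^2\ge4\kappa h+\kappa(\kappa+4)/4$.
\end{itemize}
Then $(g,k)$ occurs in $|nH|$ if and only if $g+k-1\le n\lfloor\mu\rfloor$.
\end{prop}

\begin{proof}
Only necessity remains to be shown. In case (a) it is Proposition \ref{linear}.

For (b) we use \cite[Thm.~12.2]{BM2}. The Mori cone is generated by the classes $mH-z\mathfrak r_k$ with $m\ge0$ and $z^2\le4\kappa hm^2$, and by the classes of positive degree with $z=r\kappa+s$, where $m,r,s$ are integers satisfying $rs\le m^2h+1$ and $|r\kappa-s|\le\kappa$.

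For the latter classes, $z^2\le4\kappa hm^2+\kappa(\kappa+4)$. So (b) gives $z\le m\lfloor\mu\rfloor$ if $m\ge2$. If $m=1$, then $r$ is a nearest integer to $z/(2\kappa)$. Hence $r'(z-r'\kappa)\le rs\le p$ for all integers $r'$, and $z\le\lfloor\mu\rfloor$. If $m=0$, then $z<0$. So $z\le m\lfloor\mu\rfloor$ on the whole cone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $k_0\ge p/2+1$, then $(g,k_0)$ occurs. Otherwise put $k=k_0+1\le2h$, so that $g+k-1\le n\mu(p,k_0)+1$. If $k\ge p/2+1$, then \eqref{cast} reads $g+k-1\le n\mu(p,k)$, which holds since $\mu(p,k)\ge\mu(p,k_0)+1$. If $k<p/2+1$, the minimum defining $\mu(p,k)$ is attained at some $r\ge2$. Then
\[
\lfloor\mu(p,k)\rfloor-1\ge\mu(p,k_0)+r-\frac{r-1}r-1\ge\mu(p,k_0)+\frac12,
\]
and Theorem \ref{main}(ii) applies because $n\ge2$.

(b) The minimum is attained at $r=2$, which divides $p$ or $p-1$. With $s=\lfloor p/2\rfloor$ we have $c(\lfloor\mu\rfloor)=2s+\frac12|s-2\kappa|$. This exceeds $p$ when $|p-4k+3|>4$. Apply Proposition \ref{sharp}.
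\end{proof}

\begin{remark}
Fix $n$ and $k$. The necessary bound on $y$ in Theorem \ref{main}(ii) and the sufficient bound in (iii) are both $2n\sqrt{\kappa h}+O(p^{-1/2})$. The numbers $2n\sqrt{\kappa h}$ are equidistributed modulo $1$. So, for $p$ outside a set of density zero, $(g,k)$ occurs in $|nH|$ if and only if $g+k-1\le2n\sqrt{(k-1)(p-1)}$.
\end{remark}

\begin{remark}
One might hope that, for $k<p/2+1$, the pair $(g,k)$ occurs whenever $y\le n\lfloor\mu\rfloor$, or whenever $nH-y\mathfrak r_k$ lies in the Mori cone. Both statements are false. Let $p=3$, $k=2$ and $g=3n-1$, so that $y=3n=n\lfloor\mu\rfloor$. The class $H-3\mathfrak r_2$ is extremal: it is the image of $\mathfrak r_2$ under Beauville's involution \cite{Be}, which sends two points of the quartic $S$ to the residual intersection of their line. If $(g,2)$ occurred, the involution would carry the associated rational curve into a fibre of the Hilbert--Chow morphism. The lines spanned by the $g^1_2$ would then be tangent to $S$ at one fixed point, and the curve would be a plane section, contrary to $n\ge2$. So here $k_0=2$, and the least possible $k$ is $3$.

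The cases that Theorem \ref{main} and Proposition \ref{sharp} leave open all have $k<p/2+1$ and $\lfloor\mu\rfloor-1<y/n\le\mu$.
\end{remark}

\end{document}
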